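# Sharp global convergence rates for non-convex mean field control with regular costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global rate at which $N$-particle value functions converge to the mean field value function when the costs are regular but not convex. For costs that are Lipschitz and semiconcave in $H^{-s}(\mathbb T^d)$, Daudin, Delarue and Jackson obtained the rate $N^{-1/2}$, and Chaintron and Daudin asked whether it can be improved. We show that the optimal rate is $N^{-(2s+2)/(2s+d+4)}$. For costs that are twice continuously differentiable in the measure, we show that it is $N^{-1}\log N$. Neither result requires uniqueness or stability of minimizers.

## 1. Introduction

### 1.1. The problem

Let $\mathcal P$ be the set of probability measures on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For $x\in(\mathbb T^d)^N$ put $m_x=\frac1N\sum_i\delta_{x^i}$. Fix $T>0$, continuous costs $F,G:\mathcal P\to\mathbb R$, and $H\in C^2(\mathbb T^d\times\mathbb R^d)$ with
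$$c_H^{-1}I\le D^2_{pp}H\le c_HI,\qquad |D_yH(y,p)|\le c_H(1+|p|).\tag{1.1}$$
The Lagrangian $L(y,v)=\sup_p\{-v\cdot p-H(y,p)\}$ satisfies $c_H^{-1}I\le D^2_{vv}L\le c_HI$.

A *controlled process* is an Itô process $dX_\sigma=\beta_\sigma d\sigma+\sqrt2\,dW_\sigma$, on any filtered probability space, with $E\int|\beta_\sigma|^2d\sigma<\infty$. The $N$-particle value is
$$V^N(t,x)=\inf E\Big[\int_t^T\Big(\frac1N\sum_iL(X^i_\sigma,\beta^i_\sigma)+F(m_{X_\sigma})\Big)d\sigma+G(m_{X_T})\Big],$$
where the infimum is over controlled processes in $(\mathbb T^d)^N$ with $X_t=x$.

A *flow* is a pair $(\nu,\alpha)$, where $\nu$ is a continuous curve in $\mathcal P$, $\alpha\in L^2(d\nu_\sigma d\sigma)$, and $\partial_\sigma\nu=\Delta\nu-\operatorname{div}(\alpha\nu)$. Set
$$J_{a,b}(\nu,\alpha)=\int_a^b\big(\langle L(\cdot,\alpha_\sigma),\nu_\sigma\rangle+F(\nu_\sigma)\big)d\sigma,\qquad U(t,m)=\inf_{\nu_t=m}\{J_{t,T}(\nu,\alpha)+G(\nu_T)\}.$$
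We call the term involving $L$ the *action*. The convergence problem asks for the size of $U(t,m_x)-V^N(t,x)$. The difficult part is to bound from above
$$\Gamma_N(t)=\sup_x\big[U(t,m_x)-V^N(t,x)\big].$$

Write $\lambda_k=1+4\pi^2|k|^2$ and $\|\phi\|_s^2=\sum_{k\in\mathbb Z^d}\lambda_k^s|\hat\phi_k|^2$. We say that $F$ is *$H^{-s}$-regular* if it is Lipschitz on $\mathcal P$ for $\|\cdot\|_{-s}$ and $F-c\|\cdot\|_{-s}^2$ is concave for some $c$.

### 1.2. Previous results

The rate is $1/N$ when $U$ is smooth [GPW]. For smooth data it is also $1/N$ locally in the region where minimizers are unique and stable [CJMS]. The first global algebraic rate without convexity is due to Cardaliaguet, Daudin, Jackson and Souganidis [CDJS].

For $H^{-s}$-regular costs with $s>d/2+2$, Daudin, Delarue and Jackson [DDJ, Theorem 2.7] proved
$$-C/N\le U(t,m_x)-V^N(t,x)\le CN^{-1/2}.\tag{1.2}$$
The exponent $1/2$ was thought to be optimal, even for $C^\infty$ data, by comparison with the rate $\sqrt\varepsilon$ for vanishing viscosity; see the introductions of [DDJ, CJMS].

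Chaintron and Daudin [CD] and Cirant and Goffi [CG] then showed that the finite-dimensional vanishing viscosity rate is $\varepsilon|\log\varepsilon|$ for uniformly convex Hamiltonians. In [CD, §1.3] it is observed that the rate in (1.2) could be better than $N^{-1/2}$, though not better than $N^{-1}\log N$. The question is left open there.

Munoz [M] recently settled the different problem of costs that are only Lipschitz for the 1-Wasserstein distance. The rate is then $N^{-1/d}$ for $d\ge3$ and $\sqrt{\log N/N}$ for $d=2$, while $\Gamma_N\le CN^{-4/7}$ for $d=1$.

To our knowledge, the best global bounds for general regular non-convex costs were therefore $N^{-1/2}$ for $d\ge2$ and $N^{-4/7}$ for $d=1$.

### 1.3. New results

Throughout, $N\ge2$, and constants do not depend on $N,t,x$.

**Theorem 1.** *Let $q\ge s>d/2+2$. Let $H$ be smooth and satisfy (1.1); if $s$ and $q$ are integers, $H\in C^q$ suffices. Let $F$ be $H^{-q}$-regular and $G$ be $H^{-s}$-regular. Put*
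$$\gamma_F=\frac{2q+2}{2q+d+4},\qquad\gamma_G=\frac{2s}{2s+d},\qquad\gamma=\min(\gamma_F,\gamma_G).$$
*If $\gamma_F\ne\gamma_G$, then*
$$-C/N\le U(t,m_x)-V^N(t,x)\le CN^{-\gamma}.$$
*If $\gamma_F=\gamma_G$, the same holds with $(\log N/N)^\gamma$ in place of $N^{-\gamma}$.*

The setting of (1.2) is $q=s$. There $\gamma_F<\gamma_G$, so the rate is $N^{-(2s+2)/(2s+d+4)}$. This exponent always exceeds $1/2$, and it exceeds $7/10$ when $d=1$.

We say that $F$ is *of class $C^2$* if its first and second linear derivatives $F'(m,y)$ and $F''(m,y,y')$ exist and are jointly continuous. No differentiability in $y,y'$ is required. For example, $F(m)=\iint w\,dm\,dm$ is of class $C^2$ for every continuous $w$.

**Theorem 2.** *Let $H$ satisfy (1.1), and let $F,G$ be of class $C^2$. Then*
$$-\frac CN\le U(t,m_x)-V^N(t,x)\le\frac{C\log N}N.$$

**Theorem 3 (optimality).** *Let $H(y,p)=|p|^2$ and $s,q>d/2+2$. Each bound below holds for some $c>0$ and all large $N$.*

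1. *With $F=0$, there is an $H^{-s}$-regular $G$ such that $\Gamma_N(0)\ge cN^{-\gamma_G}$.*
2. *With $G=0$, there is an $H^{-q}$-regular $F$ such that $\Gamma_N(0)\ge cN^{-\gamma_F}$.*
3. *With $F=0$, there is $G(m)=g(\langle\phi,m\rangle)$, with $g,\phi\in C^\infty$, such that $\Gamma_N(0)\ge cN^{-1}\log N$.*
4. *Let $1\le a_N=N^{o(1)}$. With $F=0$, there is a $G$ that is $H^{-s}$-regular for every $s$ and satisfies $\Gamma_N(0)\ge ca_N/N$.*

Thus the upper bounds in Theorems 1 and 2 are optimal, except possibly for the logarithm when $\gamma_F=\gamma_G$. Part 4 shows that differentiability in Theorem 2 cannot be replaced by any amount of Sobolev regularity.

### 1.4. Method

The guiding idea comes from Bertucci, Lasry and Lions [BLL]. They study $\partial_t\phi-\Delta\phi+\frac12\langle A\nabla\phi,\nabla\phi\rangle=0$ on a Hilbert space, where $\Delta$ is the full Laplacian. The convex Hamiltonian generates a one-sided Hessian bound with finite trace. Hence the viscous solution exceeds the Lax–Oleinik solution by at most the time integral of that trace. Each eigendirection of $A$ contributes one logarithm to this integral.

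The particle noise also acts as an infinite-dimensional Laplacian, of size $1/N$. Semiconcavity of $U$ has the wrong sign for bounding $\Gamma_N$. We therefore apply the idea of [BLL] to the *forward* Lax–Oleinik problem: the least cost of arriving near a given measure at time $t$. We obtain its one-sided Hessian bound by reweighting past trajectories, and estimate the trace in Lemma 6. This proves Theorem 1. A correction of low Fourier modes, constructed differently, appears in the one-dimensional argument of [M].

For $C^2$ costs, only finitely many directions contribute a logarithm. We remove them by conditioning. Conditioning to reduce correlations is familiar for Gibbs measures [A, E, JKR], and comparison with independent controls is studied in [JL].

## 2. Preliminaries

We use the following standard facts.

**(F1)** The marginals of a controlled process in $\mathbb T^d$, with $\alpha_\sigma(y)=E[\beta_\sigma\mid X_\sigma=y]$, form a flow with no greater action. Conversely, every flow comes from a weak solution of $dX=\alpha_\sigma(X)d\sigma+\sqrt2\,dW$ [Tr]. The action is convex and lower semicontinuous in $(\nu,\alpha\nu)$, with compact sublevel sets. In particular, the minimization problems over flows below have minimizers.

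**(F2)** (Föllmer's theorem; see [Le, Lh].) Let $\mathbb W$ be the law of $x+\sqrt2W$. If $\mathrm{KL}(P|\mathbb W)<\infty$, then under $P$ the canonical process is a controlled process with an adapted drift $\alpha^P$, and
$$\mathrm{KL}(P|\mathbb W)=\tfrac14E_P\int|\alpha^P_\sigma|^2d\sigma.$$
The law $P$ of any controlled process started at $x$ has finite entropy, and $\alpha^P_\sigma=E[\beta_\sigma\mid X_{\sigma'},\,\sigma'\le\sigma]$.

**(F3)** (Moser estimates [Ta, Chapter 13].) For $r\ge0$, $\|\phi^2\|_r\le C\|\phi\|_\infty\|\phi\|_r$. If $\Phi$ is smooth, or of class $C^r$ with $r$ an integer, then $\|\Phi(\cdot,v)\|_r\le C(\|v\|_\infty)(1+\|v\|_r)$.

**The lower bounds in Theorems 1 and 2.** These follow from a known argument (compare [DDJ, CST]). Let $Y^1,\dots,Y^N$ be independent and $\bar m=Em_Y$. If $\Phi$ is $H^{-s}$-regular, Jensen's inequality gives
$$E\Phi(m_Y)\le\Phi(\bar m)+cE\|m_Y-\bar m\|_{-s}^2\le\Phi(\bar m)+C/N.$$
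If $\Phi$ is of class $C^2$, replace each $\delta_{Y^i}$ by its mean, one at a time, and expand to second order. The first-order terms have mean zero, so
$$|E\Phi(m_Y)-\Phi(\bar m)|\le2\|\Phi''\|_\infty/N.\tag{2.1}$$
Now represent a flow from $m_x$ by a process $X$, using (F1). Take independent $X^i$, with $X^i$ distributed as $X$ conditioned to start at $x^i$. The action is unchanged and $Em_{X_\sigma}=\nu_\sigma$. Hence $V^N(t,x)\le U(t,m_x)+C/N$.

## 3. Proof of Theorem 1

Here $V^N$ is continuous, and for $t<T$ it is a classical solution of
$$-\partial_tV^N-\sum_i\Delta_iV^N+\frac1N\sum_iH(x^i,ND_iV^N)=F(m_x).\tag{3.1}$$

We may assume that $F$ and $G$ have Lipschitz derivatives on $H^{-q}$ and $H^{-s}$, respectively. Indeed, if $F_0=F-c\|\cdot\|_{-q}^2$ is concave, replace $F$ by the Moreau–Yosida approximation
$$c\|z\|_{-q}^2+\max_{m\in\mathcal P}\{F_0(m)-\eta^{-1}\|z-m\|_{-q}^2\}.$$
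As $\eta\to0$ this converges uniformly to $F$ on $\mathcal P$, and its Lipschitz and semiconcavity constants on $\mathcal P$ stay bounded. The same applies to $G$. Our estimates depend on $F,G$ only through these constants.

### 3.1. Optimal flows

**Lemma 4.** *Let $(\nu,\alpha)$ minimize $J_{a,t}+\Phi(\nu_t)$ among flows from $m_0$. Suppose that $\Phi$ is differentiable on $H^{-s}$, and put $\psi=D\Phi(\nu_t)\in H^s$ and $f_\sigma=DF(\nu_\sigma)$. Let $u$ solve*
$$-\partial_\sigma u-\Delta u+H(y,\nabla u)=f\quad\text{on }[a,t],\qquad u(t)=\psi.$$
*Then we may take $\alpha=-D_pH(\cdot,\nabla u)$. This field is Lipschitz in space, and $|\alpha|+|\nabla u|\le R$, where $R$ depends only on the data and a bound for $\|\psi\|_s$.*

*Proof.* The source $f$ is bounded in $C^2$ and Hölder in time, and $\psi\in C^{2,\epsilon}$ for some $\epsilon>0$. So $u$ is classical, and Bernstein's estimate, using (1.1), bounds $\nabla u$. Put $\alpha^*=-D_pH(\cdot,\nabla u)$. For any controlled process with initial law $m_0$, Itô's formula gives
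$$E\Big[\int_a^t(L(X,\beta)+f(X))d\sigma+\psi(X_t)\Big]-\langle u(a),m_0\rangle=E\int_a^t\big[L(X,\beta)+\beta\cdot\nabla u+H(X,\nabla u)\big]d\sigma.\tag{3.2}$$
The last integrand lies between $\frac1{2c_H}|\beta-\alpha^*(X)|^2$ and $\frac{c_H}2|\beta-\alpha^*(X)|^2$.

Take convex combinations of $(\nu,\alpha\nu)$ with any other flow from $m_0$, use convexity of the action, and let the weight of the other flow tend to zero. This shows that $(\nu,\alpha)$ minimizes the linearized cost on the left of (3.2). Hence $\alpha=\alpha^*$ almost everywhere for $d\nu_\sigma d\sigma$. ∎

The next lemma is due to [DDJ]. We recall the argument.

**Lemma 5.** *There is $\Lambda_0\ge1$ such that $U(t,\cdot)$ is $\Lambda_0$-Lipschitz for $\|\cdot\|_{-s}$, for every $t$.*

*Proof.* Take an optimal flow $(\nu,\alpha)$ for $U(t,m)$, and $u$ as in Lemma 4. The heat semigroup at time $\sigma\le T$ maps $H^{s-1}$ to $H^s$ with norm at most $C\sigma^{-1/2}$. Duhamel's formula, (F3) and the singular Gronwall lemma give $\sup_\sigma\|u(\sigma)\|_s\le C$. Thus $\alpha$ and $L(\cdot,\alpha)=-\alpha\cdot\nabla u-H(\cdot,\nabla u)$ are bounded in the algebra $H^{s-1}$.

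By the same argument, solutions of $-\partial_\sigma w-\Delta w-\alpha\cdot\nabla w=g$ satisfy
$$\|w(t)\|_s\le C\big(\|w(t')\|_s+\sup_\sigma\|g_\sigma\|_{s-1}\big),\qquad t\le t'\le T.$$
Let $\nu'$ start from $m'$ with the same drift $\alpha$. By duality, both $\sup_\sigma\|\nu'_\sigma-\nu_\sigma\|_{-s}$ and the difference of the two actions are at most $C\|m'-m\|_{-s}$. Hence $U(t,m')\le U(t,m)+C\|m'-m\|_{-s}$. ∎

### 3.2. The trace estimate

Fix $[a,b]\subset[0,T]$ with $0<b-a\le1$, and fix $\delta\in(0,1)$. For $t\in[a,b]$ set
$$j=q+1-s,\qquad\theta=\frac{b-t}j,\qquad\mu_k(t)=\lambda_k^s+\theta^j\lambda_k^{q+1}.$$
Define the dual pair of norms
$$\|\phi\|_{(t)}^2=\sum_k\mu_k|\hat\phi_k|^2=\|\phi\|_s^2+\theta^j\|\phi\|_{q+1}^2,\qquad|z|_t^2=\sum_k|\hat z_k|^2/\mu_k.$$
Then $|z|_t\le|z|_b=\|z\|_{-s}$. Since $y^{j-1}\le1+y^j$ for $y\ge0$,
$$0\le\partial_t(1/\mu_k)\le\lambda_k/\mu_k.\tag{3.3}$$
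For $a<t<b$ put $K_t=\min\{\delta^{-1/(2s)},(\delta\theta^j)^{-1/(2q+2)}\}\ge1$ and
$$\Theta(t)=\begin{cases}(t-a)^{-1}\big((t-a)/\delta\big)^{d/(2s-2)},&t-a<\delta^{1/s},\\[2pt] K_t^{d+2}+(t-a)^{-1-d/2},&t-a\ge\delta^{1/s}.\end{cases}$$

Let $B$ be the square of an equivalent Hilbert norm on $H^{q+1}$, and let $\mathcal E$ be a bounded nonnegative quadratic form. We write $\operatorname{Tr}_B\mathcal E=\sum_n\mathcal E(\phi_n)$, where $(\phi_n)$ is any $B$-orthonormal basis. The trace decreases when $B$ increases. Let $\mathcal E_m(\phi)=\int|\nabla\phi|^2dm$.

**Lemma 6.** *For every $R$ there are $\tau_0,C>0$ with the following property. Let $b-a\le\tau_0$ and $t\in(a,b)$. Let $X$ be a controlled process on $[a,t]$ with drift bounded by $R$, and let $\nu$ be the law of $X_t$. Let $m\in\mathcal P$ and $\rho\ge\max(\delta,|\nu-m|_t)$. Put*
$$B(\phi)=E\operatorname{Var}(\phi(X_t)\mid X_a)+\rho\|\phi\|_{(t)}^2.$$
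*Then $\operatorname{Tr}_B\mathcal E_m\le C\Theta(t)$.*

No upper or lower bound on the density of $\nu$ is assumed.

*Proof.* We first show that for $K\ge1$ and $0<\tau\le\min(t-a,K^{-2})$,
$$\operatorname{Tr}_B\mathcal E_m\le C\Big(\frac{K^d}\tau+\frac{S(K)}\delta\Big),\qquad S(K)=K^{d+2}\min\{K^{-2s},\theta^{-j}K^{-2q-2}\}.\tag{3.4}$$

*Step 1: polynomials.* Let $n=\lceil q+1\rceil$, $Y=X_{t-\tau}$ and $\mathcal G=\mathcal F_{t-\tau}$. Let $\xi\in\mathbb R^d$ be the increment of $X$ over $[t-\tau,t]$. Then $\xi=\sqrt\tau(\mathcal N+\mathsf b)$, where $\mathcal N\sim N(0,2I)$ is independent of $\mathcal G$ and $|\mathsf b|\le R\sqrt{\tau_0}$.

On the finite-dimensional space of polynomials $p$ of degree at most $n$ with $p(0)=0$, the standard deviation of $p(\mathcal N)$ is a norm. If $R\sqrt{\tau_0}\le1$, the conditional $L^2$ norm of $p(\mathcal N+\mathsf b)-p(\mathcal N)$ is at most $CR\sqrt{\tau_0}$ times this norm. For small $\tau_0$, equivalence of norms and scaling therefore give
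$$E[|\nabla p(\xi)|^2\mid\mathcal G]\le\frac C\tau\operatorname{Var}(p(\xi)\mid\mathcal G).\tag{3.5}$$
The coefficients of $p$ may be $\mathcal G$-measurable.

*Step 2: a remainder with small trace.* Let $\Pi$ be the Fourier projection onto $|k|\le K$. Let $p_\phi$ be the Taylor polynomial of degree $n$ at $0$ of $h\mapsto\Pi\phi(Y+h)-\Pi\phi(Y)$. Define
$$\mathcal R(\phi)=\tau^{-1}E|\phi(X_t)-\phi(Y)-p_\phi(\xi)|^2+E|\nabla\Pi\phi(X_t)-\nabla p_\phi(\xi)|^2+\mathcal E_m(\phi-\Pi\phi).$$
Let $e_k(y)=e^{2\pi ik\cdot y}$. Using Taylor's formula when $|k|\le K$, and the Lipschitz bound on $e_k$ when $|k|>K$, we find
$$\mathcal R(e_k)\le C|k|^2\min(1,|k|/K)^{2n}.$$
Since $B\ge\delta\|\cdot\|_{(t)}^2$ and $2s>d+2$,
$$\operatorname{Tr}_B\mathcal R\le\delta^{-1}\sum_k\mathcal R(e_k)/\mu_k\le CS(K)/\delta.\tag{3.6}$$

*Step 3: comparison of forms.* We have $E\operatorname{Var}(\phi(X_t)\mid\mathcal G)\le B(\phi)$. Applying (3.5) to $p_\phi$ thus gives
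$$\mathcal E_\nu(\Pi\phi)\le C\tau^{-1}B(\phi)+C\mathcal R(\phi).$$
By (F3) and the Sobolev embedding,
$$|\mathcal E_m(\Pi\phi)-\mathcal E_\nu(\Pi\phi)|\le\rho\big\||\nabla\Pi\phi|^2\big\|_{(t)}\le C\rho\|\nabla\Pi\phi\|_\infty\|\nabla\Pi\phi\|_{(t)}\le CK\rho\|\phi\|_{(t)}^2.$$
As $K\le1/\tau$, we obtain $\mathcal E_m\le C\tau^{-1}B+C\mathcal R$.

On $\ker\Pi$ we have the better bound $\mathcal E_m\le\mathcal R$. Choose a $B$-orthonormal basis of $\ker\Pi$, and complete it with at most $CK^d$ further vectors. Summing over this basis and using (3.6) proves (3.4).

*Step 4: choice of parameters.*

- If $t-a\ge\delta^{1/s}$, take $K=K_t$ and $\tau=\min(t-a,K^{-2})$. Then $S(K)/\delta\le K^{d+2}$ and $K^d/\tau\le\tau^{-1-d/2}\le\Theta(t)$.
- If $\delta\le t-a<\delta^{1/s}$, take $\tau=t-a$ and $K=(\tau/\delta)^{1/(2s-2)}$. Then $\tau K^2\le1$ and $S(K)/\delta\le K^d/\tau=\Theta(t)$.
- If $t-a<\delta$, use directly $\operatorname{Tr}_B\mathcal E_m\le\delta^{-1}\sum_k\lambda_k^{1-s}\le C/\delta\le C\Theta(t)$. ∎

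### 3.3. Comparison with the forward problem

**Proposition 7.** *There are $T_0\in(0,1]$ and $C$ such that, whenever $0<b-a\le T_0$ and $\delta\in(0,1)$,*
$$\Gamma_N(a)\le\Gamma_N(b)+C\delta+\frac CN\int_a^b\Theta(t)\,dt.$$

*Proof.* Put $\Lambda(t)=\Lambda_0+(b-t)/T_0\in[\Lambda_0,\Lambda_0+1]$. No constant below depends on $T_0$, which is chosen in Step 3. Fix $x_0$, let $m_0=m_{x_0}$, and define
$$M(t)=\min\Big\{V^N(t,x)+J_{a,t}(\nu,\alpha)+\Lambda(t)\sqrt{\delta^2+|\nu_t-m_x|_t^2}\Big\}.$$
The minimum is over $x\in(\mathbb T^d)^N$ and flows on $[a,t]$ from $m_0$. We have
$$M(a)\le V^N(a,x_0)+C\delta,\qquad M(b)\ge U(a,m_0)-\Gamma_N(b).\tag{3.7}$$
For the first inequality, take $x=x_0$. For the second, Lemma 5 gives $V^N(b,x)+\Lambda_0\|\nu_b-m_x\|_{-s}\ge U(b,\nu_b)-\Gamma_N(b)$, and we concatenate flows.

We shall bound the upper right Dini derivative $D^+M$. Fix $t\in(a,b)$ and a minimizer $(x,\nu,\alpha)$. Set
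$$z=\nu_t-m_x,\qquad\rho=\sqrt{\delta^2+|z|_t^2},\qquad\hat\psi_k=\frac{\Lambda\hat z_k}{\rho\mu_k}.$$
Then $\|\psi\|_{(t)}\le\Lambda$. By concavity of the square root,
$$\Lambda\sqrt{\delta^2+|z+z'|_t^2}\le\Lambda\rho+\langle\psi,z'\rangle+\frac\Lambda{2\rho}|z'|_t^2.\tag{3.8}$$

*Step 1: first-order conditions.* The map $y\mapsto\delta_y$ is $C^2$ into $H^{-s}$. Minimality in $x$ gives $ND_iV^N(t,x)=\nabla\psi(x^i)$.

By Lemma 4, $\alpha$ is Lipschitz in space and bounded by a constant $R$ depending only on the data. Let $X$ be the strong solution with drift $\alpha$ and initial law $m_0$, in the filtration generated by $X_a$ and $W$. Its marginals are $\nu_\sigma$. Let $B$ be the form of Lemma 6, and let $B(\cdot,\cdot)$ be the associated scalar product.

*Step 2: the one-sided Hessian bound.* Fix $i\le N$ and $l\le d$. By the Riesz theorem there is $\phi\in H^{q+1}$ with $B(\chi,\phi)=\partial_l\chi(x^i)$ for all $\chi\in H^{q+1}$. The random variable
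$$g=\phi(X_t)-E[\phi(X_t)\mid X_a]$$
is bounded. By martingale representation, $g_\sigma:=E[g\mid\mathcal F_\sigma]=\int_a^\sigma v\cdot dW$ for some $v$.

For small $\epsilon$, let $x^\epsilon$ be obtained by adding $\epsilon$ to the $l$-th coordinate of $x^i$. Put $\eta=\epsilon/N$, and replace the underlying probability $P$ by $P^\eta=(1+\eta g)P$. The law of $X_a$ does not change. By Girsanov's theorem, the drift of $X$ under $P^\eta$ is
$$\beta_\sigma=\alpha_\sigma(X_\sigma)+\frac{\sqrt2\,\eta v_\sigma}{1+\eta g_\sigma}.$$
If $|\eta g|\le1/2$, then
$$E^\eta\int_a^t|\beta-\alpha(X)|^2d\sigma=2\eta^2E\int_a^t\frac{|v_\sigma|^2}{1+\eta g_\sigma}d\sigma\le4\eta^2Eg^2.$$
Let $(\nu^\eta,\alpha^\eta)$ be the flow given by (F1). We have $\nu^\eta_\sigma-\nu_\sigma=\eta E[g\,\delta_{X_\sigma}]$, so $\|\nu^\eta_\sigma-\nu_\sigma\|_{-q}^2\le C\eta^2Eg^2$. Identity (3.2) and the semiconcavity of $F$ now give
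$$J_{a,t}(\nu^\eta,\alpha^\eta)+\langle\psi,\nu^\eta_t\rangle\le J_{a,t}(\nu,\alpha)+\langle\psi,\nu_t\rangle+C\eta^2Eg^2.\tag{3.9}$$

Next, $\nu^\eta_t-m_{x^\epsilon}=z+\eta\zeta+o(\epsilon)$ in $H^{-s}$, where
$$\langle\chi,\zeta\rangle=E[g\chi(X_t)]-\partial_l\chi(x^i)=-\rho\,(\chi,\phi)_{(t)}.$$
Thus $|\zeta|_t=\rho\|\phi\|_{(t)}$. Use $(x^\epsilon,\nu^\eta,\alpha^\eta)$ as a competitor in $M(t)$. Since $B(\phi)=Eg^2+\rho\|\phi\|_{(t)}^2$, inequalities (3.8) and (3.9) yield
$$0\le V^N(t,x^\epsilon)-V^N(t,x)-\langle\psi,m_{x^\epsilon}-m_x\rangle+\frac{C\epsilon^2}{N^2}B(\phi)+o(\epsilon^2).$$
Therefore
$$-\partial^2_{x^i_l}V^N\le-N^{-1}\partial_l^2\psi(x^i)+CN^{-2}B(\phi).$$
For a $B$-orthonormal basis $(\phi_n)$ we have $B(\phi)=\sum_n|\partial_l\phi_n(x^i)|^2$. Summing over $i$ and $l$ gives
$$-\sum_i\Delta_iV^N\le-\langle\Delta\psi,m_x\rangle+\frac CN\operatorname{Tr}_B\mathcal E_{m_x}.$$
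Assume $T_0\le\tau_0$, and put $h=H(\cdot,\nabla\psi)$. By (3.1) and Lemma 6,
$$\partial_tV^N(t,x)\le\langle h-\Delta\psi,m_x\rangle-F(m_x)+C\Theta(t)/N.\tag{3.10}$$

*Step 3: the time derivative.* Keep $x$ fixed, and continue the flow beyond time $t$ with the drift $\bar\alpha=-D_pH(\cdot,\nabla\psi)$. Then $L(\cdot,\bar\alpha)+\bar\alpha\cdot\nabla\psi=-h$. The continuation is $C^1$ in time with values in $H^{-s}$, because $s-2>d/2$.

Put $\mathcal D^2=\sum_k\lambda_k|\hat z_k|^2/\mu_k$, which is finite. Differentiating the cost of this competitor, and using (3.3) and (3.10), we get
$$D^+M(t)\le\langle\Delta\psi-h,z\rangle+F(\nu_t)-F(m_x)+\frac{\Lambda\mathcal D^2}{2\rho}-\frac\rho{T_0}+\frac{C\Theta(t)}N.$$
We estimate the terms in turn. First,
$$\langle\Delta\psi,z\rangle=\frac\Lambda\rho\big(|z|_t^2-\mathcal D^2\big)\le\Lambda\rho-\frac{\Lambda\mathcal D^2}\rho.$$
Second, by Cauchy–Schwarz, (F3) and $\|\psi\|_{(t)}\le\Lambda_0+1$,
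$$|\langle h,z\rangle|\le\big(\|h\|_{s-1}^2+\theta^j\|h\|_q^2\big)^{1/2}\mathcal D\le C\mathcal D.$$
Third, $\mu_k\le2\lambda_k^{q+1}$ gives $|F(\nu_t)-F(m_x)|\le C\|z\|_{-q}\le C\mathcal D$.

By Young's inequality,
$$D^+M(t)\le(C_*-1/T_0)\rho+C\Theta(t)/N,$$
where $C_*$ depends only on the data. Choose $T_0=\min(1,\tau_0,1/C_*)$. Then $D^+M\le C\Theta/N$ on $(a,b)$.

*Step 4: integration.* Continuing a minimizer with zero drift shows that $M(t)\le M(t')+o(1)$ as $t-t'\downarrow0$, uniformly in $a\le t'<t\le b$ for fixed $N$ and $\delta$. The function $\Theta$ is integrable and right-continuous. So $M(t)-\frac CN\int_a^t\Theta$ is lower semicontinuous from the left and has nonpositive upper right Dini derivative. It is therefore nonincreasing on $(a,b)$.

The same one-sided continuity handles the endpoints, and $M(b)\le M(a)+\frac CN\int_a^b\Theta$. Combine this with (3.7) and take the supremum over $x_0$. ∎

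### 3.4. Conclusion

Put $p_F=\frac{d+2}{2q+2}$ and $p_G=\frac d{2s}$. Then $\gamma_F=1/(1+p_F)$, $\gamma_G=1/(1+p_G)$, and $jp_F=1+s(p_G-p_F)$. Using $K_t\le\delta^{-1/(2s)}$ when $\theta\le\delta^{1/s}$, we find
$$\int_a^b\Theta\le C\delta^{-p_G}+C\delta^{-p_F}\int_{\delta^{1/s}}^1\theta^{-1-s(p_G-p_F)}d\theta.$$
If $p_F\ne p_G$, this is at most $C\delta^{-\max(p_F,p_G)}$, and we take $\delta=N^{-\gamma}$. If $p_F=p_G$, it is at most $C\delta^{-p_F}\log(e/\delta)$, and we take $\delta=(\log N/N)^\gamma$.

In both cases Proposition 7 gives $\Gamma_N(a)\le\Gamma_N(b)+C\delta$. Since $\Gamma_N(T)=0$, at most $\lceil T/T_0\rceil$ iterations prove Theorem 1. ∎

## 4. Proof of Theorem 2

For a random vector $Y=(Y^1,\dots,Y^N)$ with law $P$, let $Q$ be the product of its marginals. Its *total correlation* is $\mathcal I(Y)=\mathrm{KL}(P|Q)$.

We use the entropy inequality $E_Pf\le\mathrm{KL}(P|Q)+\log E_Qe^f$ and the following consequence:
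$$\log E_Qe^{\lambda S}\le v\lambda^2/2\ \text{ for all }\lambda\in\mathbb R\quad\Longrightarrow\quad E_PS^2\le4v\,(1+\mathrm{KL}(P|Q)).\tag{4.1}$$
Indeed, integrating the hypothesis against a Gaussian in $\lambda$ gives $E_Qe^{S^2/(4v)}\le\sqrt2$.

**Lemma 8.** *There is a universal constant $C_0$ such that, for $\Phi$ of class $C^2$ and every random vector $Y$ in $(\mathbb T^d)^N$,*
$$|E\Phi(m_Y)-\Phi(Em_Y)|\le C_0\|\Phi''\|_\infty\frac{1+\mathcal I(Y)}N.$$

*Proof.* Assume $\|\Phi''\|_\infty\le1$. Write $Q=\bigotimes_iQ_i$ and $\varphi(y)=N\Phi(m_y)$. By (2.1), it suffices to show that $|E_P\varphi-E_Q\varphi|\le C(1+\mathcal I(Y))$.

Mixed second differences of $\varphi$ in two distinct coordinates are bounded by $4/N$. Define
$$d_i(y^{<i},y^i)=\int\big[\varphi(y^{\le i},w^{>i})-\varphi(y^{<i},w^{\ge i})\big]Q(dw),$$
$$g_i(y^{<i},y^i)=d_i(y^{<i},y^i)-\int d_i(w^{<i},y^i)\,Q(dw).$$
Then $\varphi-E_Q\varphi=\sum_id_i$. The function $d_i-g_i$ depends only on $y^i$ and has mean zero under $Q_i$, which is the law of $Y^i$. Hence
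$$E_P\varphi-E_Q\varphi=\sum_iE_Pg_i.$$

For fixed $y$, the function $g_i(\cdot,y)$ is $Q$-centered, and it changes by at most $4/N$ when one coordinate changes. So $|g_i|\le4$. The bounded differences inequality gives the hypothesis of (4.1) with $v=4/N$. Therefore
$$E_P\,g_i(Y^{<i},y)^2\le16(1+\mathcal I(Y))/N\qquad\text{for every }y.\tag{4.2}$$

The function $g_i(y^{<i},\cdot)$ is $Q_i$-centered and bounded by $4$, so $\log\int e^{\pm g_i}dQ_i\le C\int g_i^2dQ_i$. The entropy inequality, applied conditionally on $Y^{<i}$, gives
$$|E_P[g_i\mid Y^{<i}]|\le\mathrm{KL}\big(P(Y^i\in\cdot\mid Y^{<i})\,\big|\,Q_i\big)+C\int g_i(Y^{<i},y)^2\,Q_i(dy).$$
Take expectations and sum over $i$. The entropy terms add up to $\mathcal I(Y)$ by the chain rule, and (4.2) bounds the rest. ∎

*Step 1: reduction to finitely many modes.* Fix $\epsilon>0$. Let $\kappa_K$ be the product Fejér kernel of degree $K$. For $\Phi\in\{F,G\}$ put $\Phi_K(m)=\Phi(\kappa_K*m)$. Since $\Phi''$ is uniformly continuous, $\|(\Phi-\Phi_K)''\|_\infty\le\epsilon$ for some $K=K(\epsilon)$.

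The second-order Taylor remainder of $\Phi_K$ between $m$ and $m'$ is at most
$$\tfrac12\|\Phi''\|_\infty\|\kappa_K*(m'-m)\|_{L^1}^2\le\tfrac12\|\Phi''\|_\infty\sum_{|k|_\infty\le K}|\hat m'_k-\hat m_k|^2.$$
Let $\mathcal B$ be the finite family of functions $\cos(2\pi k\cdot y)$ and $\sin(2\pi k\cdot y)$ with $|k|_\infty\le K$. Expand $\Phi_K$ at $Em_Y$, and apply Lemma 8 to $\Phi-\Phi_K$. For every $Y$ we obtain
$$E\Phi(m_Y)\ge\Phi(Em_Y)-C_0\epsilon\frac{1+\mathcal I(Y)}N-C_1\sum_{\phi\in\mathcal B}\operatorname{Var}\langle\phi,m_Y\rangle,\tag{4.3}$$
where $C_1=\max(\|F''\|_\infty,\|G''\|_\infty)$.

*Step 2: the price of conditioning.* Fix $(t_0,x)$ with $t_0<T$, and lift paths to $\mathbb R^{dN}$. For a law $P$ with $\mathrm{KL}(P|\mathbb W)<\infty$, let $\mathcal C(P)$ be the $N$-particle cost of the drift $\alpha^P$. By (F2) and Jensen's inequality, $V^N(t_0,x)=\inf_P\mathcal C(P)$.

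If $\alpha=E[\beta\mid\mathcal G]$ and $y$ is $\mathcal G$-measurable, Taylor's formula gives
$$\frac{E|\beta|^2-E|\alpha|^2}{2c_H}\le EL(y,\beta)-EL(y,\alpha)\le\frac{c_H}2\big(E|\beta|^2-E|\alpha|^2\big),\tag{4.4}$$
because the linear term has mean zero.

Let $t_0<t_1<\dots<t_n=T$ be equally spaced. The integer $n$ will be chosen independently of $N,t_0,x,P$. Define the discrete random variable
$$Z=\big(\lfloor\sqrt N\langle\phi,m_{X_{t_l}}\rangle\rfloor\big)_{\phi\in\mathcal B,\ 0\le l\le n}.$$
Its Shannon entropy satisfies $\mathsf H(Z)\le(n+1)|\mathcal B|\log(2\sqrt N+2)$. When $p_z=P(Z=z)>0$, let $P_z=P(\cdot\mid Z=z)$. Then
$$\sum_zp_z\mathrm{KL}(P_z|\mathbb W)=\mathrm{KL}(P|\mathbb W)+\mathsf H(Z).$$
Under $P$, in the filtration $\mathcal F_t\vee\sigma(Z)$, the process $X$ is a controlled process with drift $\beta=\alpha^{P_Z}$. By (F2), $\alpha^P_t=E[\beta_t\mid\mathcal F_t]$ and $E\int(|\beta|^2-|\alpha^P|^2)\,dt=4\mathsf H(Z)$. The upper bound in (4.4) yields
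$$\sum_zp_z\,\mathcal C(P_z)\le\mathcal C(P)+2c_H\mathsf H(Z)/N.\tag{4.5}$$
It therefore suffices to prove that, for every $z$,
$$\mathcal C(P_z)\ge U(t_0,m_x)-C/N.\tag{4.6}$$

*Step 3: correlations cost action.* From now on we work under $P_z$, whose drift is $\beta$. The functions $F,G,U$ are bounded, and $L\ge|v|^2/(4c_H)-C$. So (4.6) is immediate if $\frac1NE\int|\beta|^2dt$ exceeds a suitable constant $A$. We assume that it does not.

Let $\mathcal I$ be the total correlation of the paths $X^1,\dots,X^N$. Let $\bar\beta^i_t$ be the conditional expectation of $\beta^i_t$ given the past of $X^i$. Since $\mathbb W=\bigotimes_i\mathbb W^i$, (F2) gives
$$\mathcal I=\mathrm{KL}(P_z|\mathbb W)-\sum_i\mathrm{KL}(P_z^i|\mathbb W^i)=\frac14\sum_iE\int\big(|\beta^i|^2-|\bar\beta^i|^2\big)dt.$$
Apply (F1) to $X^i$ with drift $\bar\beta^i$, where the index $i$ is chosen uniformly and independently. This produces a flow $(\nu,\alpha)$ from $m_x$ with $\nu_t=Em_{X_t}$. By the lower bound in (4.4),
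$$\frac1N\sum_iE\int L(X^i,\beta^i)\,dt\ge\int\langle L(\cdot,\alpha_t),\nu_t\rangle\,dt+\frac{2\mathcal I}{c_HN}.\tag{4.7}$$

*Step 4: variances.* Fix $\omega>0$, $\phi\in\mathcal B$ and $t\in[t_l,t_{l+1}]$. Let $\zeta_i$ be $\phi(X^i_t)-\phi(X^i_{t_l})$ minus its mean, and let $S=\sum_i\zeta_i$. Then
$$|\zeta_i|\le4,\qquad\frac1N\sum_iE\zeta_i^2\le v_n:=\max_{\phi\in\mathcal B}\|\nabla\phi\|_\infty^2\,(2A+4d)\,T/n.$$
Under $Q=\bigotimes_iP_z^i$,
$$\log E_Qe^{\lambda S}\le N\min\{\tfrac12v_n\lambda^2e^{4|\lambda|},\,4|\lambda|\}.$$
Choose $n$ so large that $v_ne^{32/\omega}\le\omega$. Use the first bound for $|\lambda|\le8/\omega$ and the second otherwise. The right side is then at most $N\omega\lambda^2/2$, so $ES^2\le4N\omega(1+\mathcal I)$ by (4.1).

Under $P_z$, the variable $\langle\phi,m_{X_{t_l}}\rangle$ lies in an interval of length $N^{-1/2}$. Hence
$$\operatorname{Var}\langle\phi,m_{X_t}\rangle\le\frac{2+8\omega(1+\mathcal I)}N.\tag{4.8}$$

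*Step 5: conclusion.* By data processing, $\mathcal I(X_t)\le\mathcal I$. Combining (4.3), (4.7) and (4.8),
$$N\big(\mathcal C(P_z)-U(t_0,m_x)\big)\ge\frac{2\mathcal I}{c_H}-(T+1)\Big[(C_0\epsilon+8C_1|\mathcal B|\omega)(1+\mathcal I)+2C_1|\mathcal B|\Big].$$
Choose $\epsilon$ with $(T+1)C_0\epsilon\le1/c_H$; this fixes $\mathcal B$. Then choose $\omega$ with $8(T+1)C_1|\mathcal B|\omega\le1/c_H$; this fixes $n$. The coefficient of $\mathcal I$ is now nonnegative, which proves (4.6). Together with (4.5), this proves Theorem 2. ∎

## 5. Proof of Theorem 3

Here $L=|v|^2/4$. Let $p$ be the law of $\sqrt2W_T$ on $\mathbb T^d$, which has a smooth positive density. Apply (3.2) with $f=0$ and $u(t)=-\log\big(e^{(T-t)\Delta}e^{-\phi}\big)$. For every flow on $[0,T]$ from $\delta_0$ and every smooth $\phi$, this gives
$$\text{action}+\langle\phi,\nu_T\rangle+\log\langle e^{-\phi},p\rangle\ge0.\tag{5.1}$$

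**A family of test functions.** Given numbers $K_N\ge1$, let $\mathcal K_N$ be the set of real trigonometric polynomials with spectrum in $\{0<|k|\le K_N\}$ and $|\hat\phi_k|\le N^{-1/2}$. The set $\mathcal K=\bigcup_N\mathcal K_N$ is bounded in $H^r$ whenever $K_N^{2r+d}=O(N)$.

Let $Y^1,\dots,Y^N$ be independent with law $\bar m$, where $\bar m$ is either $p$ or Lebesgue measure. Put $\zeta=m_Y-\bar m$. For $k\ne0$ we have $E|\hat\zeta_k|^2\ge c/N$ and $E|\hat\zeta_k|^4\le C/N^2$. By Hölder's inequality, $E|\hat\zeta_k|\ge cN^{-1/2}$.

For $\eta\in(0,1)$, define a random $\phi^*\in\mathcal K_N$ by
$$\hat\phi^*_k=-\eta N^{-1/2}\hat\zeta_k/|\hat\zeta_k|,\qquad0<|k|\le K:=K_N,$$
with the convention $0/0=0$. Then
$$E\langle\phi^*,\zeta\rangle\le-c\eta K^d/N,\qquad\|\phi^*\|_0^2\le C\eta^2K^d/N,\tag{5.2}$$
$$E\langle-\Delta\phi^*,\zeta\rangle\le-c\eta K^{d+2}/N,\qquad\|\nabla\phi^*\|_0^2\le C\eta^2K^{d+2}/N.\tag{5.3}$$

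**Parts 1 and 4.** Take $K_N=N^{1/(2s+d)}$ for part 1, and $K_N=a_N^{1/d}$ for part 4. Define
$$G(m)=\inf_{\phi\in\mathcal K}\{\langle\phi,m\rangle+\log\langle e^{-\phi},p\rangle\}.$$
This function is concave and Lipschitz for $\|\cdot\|_{-s}$. In part 4 this holds for every $s$. By (5.1), $U(0,\delta_0)\ge0$.

Take $\bar m=p$ and use the zero control. Since $\mathcal K$ is bounded in $L^\infty$, we have $\log\langle e^{-\phi^*},p\rangle\le-\langle\phi^*,p\rangle+C\|\phi^*\|_0^2$. By (5.2), for a small fixed $\eta$,
$$V^N(0,0)\le EG(m_Y)\le(-c\eta+C\eta^2)K^d/N\le-c'K^d/N.$$
This proves both parts.

**Part 2.** Take $K_N=N^{1/(2q+d+4)}$, so that $\mathcal K$ is bounded in $H^{q+2}$. Then
$$F(m)=\inf_{\phi\in\mathcal K}\langle-\Delta\phi+|\nabla\phi|^2,m\rangle$$
is concave and Lipschitz for $\|\cdot\|_{-q}$. Let $\bar m$ be Lebesgue measure. The spectrum of $|\nabla\phi^*|^2$ lies in $\{|k|\le2K\}$, so
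$$\langle|\nabla\phi^*|^2,m_Y\rangle\le\|\nabla\phi^*\|_0^2\Big(1+\sum_{0<|k|\le2K}|\hat\zeta_k|\Big).$$
The last factor has bounded expectation, because $K^d\le\sqrt N$. Uncontrolled particles started from $Y$ remain independent and uniform. By (5.3), for a small fixed $\eta$,
$$EV^N(0,Y)\le T\,EF(m_Y)\le-cK^{d+2}/N=-cN^{-\gamma_F}.\tag{5.4}$$

We next bound $U$ from below. For a smooth positive density $m$, integrating by parts and completing the square gives $F(m)\ge-\frac14\int|\nabla m|^2/m$. Along a flow that is positive and smooth in space,
$$\frac12\frac d{dt}\int\nu\log\nu=\frac12\int\Big(\alpha\cdot\nabla\nu-\frac{|\nabla\nu|^2}\nu\Big)\le\frac14\int|\alpha|^2\nu+F(\nu).$$
We have $\int\nu_T\log\nu_T\ge0$ and $\int m_0\log m_0\le\|m_0-1\|_0^2$. Hence every such flow from $m_0$ costs at least $-\frac12\|m_0-1\|_0^2$.

For a general flow, convolve $(\nu,\alpha\nu)$ with a heat kernel. This increases neither the action nor $\|m_0-1\|_0$. Passing to the limit by continuity of $F$, we get
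$$U(0,m_0)\ge-\tfrac12\|m_0-1\|_0^2\qquad\text{for }m_0\in\mathcal P\cap L^2.\tag{5.5}$$

Let $K'=N^{1/(2q+d)}$. Let $\zeta'$ be the projection of $\zeta$ onto $|k|\le K'$, and let $A=\sum_{|k|\le K'}|\hat\zeta_k|$. Since $\|\zeta'\|_\infty\le A$, the function $m_0=1+\zeta'/(1+A)$ is a probability density. Moreover
$$E\|\zeta'\|_0^2\le\frac{CK'^d}N,\quad EA^2\le\frac{CK'^{2d}}N,\quad E\|\zeta'\|_{-q}^2\le\frac CN,\quad E\|\zeta-\zeta'\|_{-q}^2\le\frac{CK'^{d-2q}}N.$$
Since $\|m_Y-m_0\|_{-q}\le\|\zeta-\zeta'\|_{-q}+A\|\zeta'\|_{-q}$, it follows that
$$E\|m_Y-m_0\|_{-q}+E\|m_0-1\|_0^2\le CN^{-2q/(2q+d)}.$$
Lemma 5 with $s=q$, together with (5.5), now gives $EU(0,m_Y)\ge-CN^{-2q/(2q+d)}$. Because $2q>d$, we have $2q/(2q+d)>\gamma_F$. Combining this with (5.4),
$$\Gamma_N(0)\ge E[U(0,m_Y)-V^N(0,Y)]\ge cN^{-\gamma_F}$$
for large $N$.

**Part 3.** This is a periodic counterpart of the finite-dimensional example in [CD]. Let $\phi(y)=\cos2\pi y_1$ and $\ell(\lambda)=\log\langle e^{\lambda\phi},p\rangle$. The Legendre transform $\ell^*$ is nonnegative and smooth on $(-1,1)$.

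Choose a smooth cutoff $0\le\chi\le1$, compactly supported in $(-1,1)$ and equal to $1$ near $[\ell'(0),\ell'(1)]$. Put
$$G(m)=-(\chi\ell^*)(\langle\phi,m\rangle).$$
Applying (5.1) to $-\lambda\phi$ for all $\lambda$ shows that the action is at least $\ell^*(\langle\phi,\nu_T\rangle)$. So $U(0,\delta_0)\ge0$.

Let $S=\langle\phi,m_Y\rangle$, with the $Y^i$ independent of law $p$. The Cole–Hopf transform of (3.1) gives
$$e^{-NV^N(0,0)}=Ee^{N(\chi\ell^*)(S)}.$$
For large $N$, choose at least $c\sqrt N$ disjoint intervals $I_n$ of radius $2/\sqrt N$, contained in $\{\chi=1\}$ and centered at points $\ell'(b_n)$ with $b_n\in[0,1]$.

Under the probability with density $e^{N(b_nS-\ell(b_n))}$, the variable $S$ has mean $\ell'(b_n)$ and variance at most $1/N$. By Chebyshev's inequality,
$$Ee^{N(\chi\ell^*)(S)}\ge\sum_nE\big[e^{N(b_nS-\ell(b_n))};\,S\in I_n\big]\ge\tfrac34c\sqrt N.$$
Hence $\Gamma_N(0)\ge\frac{\log N}{2N}-\frac CN$. ∎

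## References

[A] T. Austin, *The structure of low-complexity Gibbs measures on product spaces*, Ann. Probab. 47 (2019).

[BLL] C. Bertucci, J.-M. Lasry, P.-L. Lions, *A singular infinite dimensional Hamilton–Jacobi–Bellman equation arising from a storage problem*, arXiv preprint (2022).

[CD] L.-P. Chaintron, S. Daudin, *Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton–Jacobi equations*, arXiv:2506.13255.

[CDJS] P. Cardaliaguet, S. Daudin, J. Jackson, P. E. Souganidis, *An algebraic convergence rate for the optimal control of McKean–Vlasov dynamics*, SIAM J. Control Optim. 61 (2023).

[CG] M. Cirant, A. Goffi, *Convergence rates for the vanishing viscosity approximation of Hamilton–Jacobi equations: the convex case*, arXiv preprint (2025).

[CJMS] P. Cardaliaguet, J. Jackson, N. Mimikos-Stamatopoulos, P. E. Souganidis, *Sharp convergence rates for mean field control in the region of strong regularity*, arXiv:2312.11373.

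[CST] J.-F. Chassagneux, Ł. Szpruch, A. Tse, *Weak quantitative propagation of chaos via differential calculus on the space of measures*, Ann. Appl. Probab. 32 (2022).

[DDJ] S. Daudin, F. Delarue, J. Jackson, *On the optimal rate for the convergence problem in mean field control*, J. Funct. Anal. 287 (2024); arXiv:2305.08423.

[E] R. Eldan, *Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation*, Probab. Theory Related Fields 176 (2020).

[GPW] M. Germain, H. Pham, X. Warin, *Rate of convergence for particle approximation of PDEs in Wasserstein space*, J. Appl. Probab. 59 (2022).

[JKR] V. Jain, F. Koehler, A. Risteski, *Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective*, STOC 2019.

[JL] J. Jackson, D. Lacker, *Approximately optimal distributed stochastic controls beyond the mean field setting*, arXiv:2301.02901.

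[Le] C. Léonard, *Girsanov theory under a finite entropy condition*, Séminaire de Probabilités XLIV (2012).

[Lh] J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. Henri Poincaré Probab. Stat. 49 (2013).

[M] S. Munoz, *The optimal rate of convergence in mean field control via recoupled shadow flows*, arXiv:2607.11062.

[Ta] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer.

[Tr] D. Trevisan, *Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients*, Electron. J. Probab. 21 (2016).
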